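\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}

\title{An inverse theorem for Erd\H{o}s and Hajnal's odd cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(G)$ be the sum of the reciprocals of the odd cycle lengths of a graph $G$. Answering a question of Erd\H{o}s and Hajnal from 1981, Liu and Montgomery showed that $s(G)\geq (1/2-o(1))\log k$ when $G$ has chromatic number $k$. We prove that $s(G)$ can have order $\log k$ only if a small subgraph accounts for a constant proportion of the chromatic number. That is, if $s(G)=O(\log k)$, then $G$ has a subgraph with at most $e^{2s(G)}$ vertices and chromatic number $\Omega(k)$.

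For any finite family of forbidden subgraphs, this reduces the odd cycle problem to finding the least order of a graph with given chromatic number. In particular, the infimum of $s(G)$ over triangle-free graphs with chromatic number $k$ is $\log k+\frac12\log\log k+O(1)$.
\end{abstract}

\section{Introduction}

Which graphs of large chromatic number have few odd cycle lengths? The obvious candidates are those with few vertices. One might hope to do better with a very large graph, whose odd cycles are all long or have lengths spread thinly over many scales. We show that, when each length is weighted by its reciprocal, a graph within a constant factor of the minimum must contain one of the obvious candidates.

We discuss the background and state this result in Section~\ref{sec:harm}, and apply it to graphs with forbidden subgraphs in Section~\ref{sec:forb}.

\subsection{Chromatic number and the odd harmonic sum}\label{sec:harm}

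Write $\mathcal{C}_{\mathrm{odd}}(G)$ for the set of odd cycle lengths of $G$, and let
\[
s(G)=\sum_{\ell\in\mathcal{C}_{\mathrm{odd}}(G)}\frac1\ell .
\]
In 1981, Erd\H{o}s and Hajnal~\cite{E81} asked whether $s(G)$ must tend to infinity with $\chi(G)$. The corresponding sum over all cycle lengths is governed by the average degree. Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} found its order of growth, and Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} recently gave an exact result.

After partial progress by Sudakov and Verstra\"ete~\cite{SV11}, the odd cycle problem was solved by Liu and Montgomery~\cite{LM}, who proved that $\chi(G)=k$ implies $s(G)\geq(1/2-o_k(1))\log k$. Liu, Yu and Zeng~\cite{LYZ} sharpened this to
\begin{equation}\label{eq:known}
s(G)\geq \tfrac12\log k-O(1),
\end{equation}
and also found intervals of odd cycle lengths whose right endpoint is any fixed power of the left one.

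Every graph satisfies $s(G)\leq\frac12\log|G|$, so $K_k$ shows that \eqref{eq:known} is tight up to the additive constant. Put differently, $e^{2s(G)}$ is always a lower bound for the order of $G$. Our main result is that it is also an upper bound for the order of some subgraph with large chromatic number.

\begin{theorem}\label{thm:inverse}
There is a constant $C$ with the following property. Let $a\geq 1$, and let $G$ be a graph with $\chi(G)=k\geq2$ and $s(G)\leq a\log k$. Then $G$ has a subgraph $H$ with
\[
|H|\leq e^{2s(G)}\qquad\text{and}\qquad \chi(H)\geq\frac{k}{Ca^5}.
\]
\end{theorem}

Taking $a=1$ and using only $|H|\geq\chi(H)$, we recover \eqref{eq:known}. The proof also locates the cycle lengths which account for the sum. When $a$ is fixed and $k$ is large, $G$ has a cycle of every length, odd or even, from a constant up to $|H|$ (see Theorem~\ref{thm:main}).

\subsection{Graphs with forbidden subgraphs}\label{sec:forb}

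Forbidding small subgraphs should force more cycle lengths. Confirming a conjecture of Erd\H{o}s, Kostochka, Sudakov and Verstra\"ete~\cite{KSV} proved that a triangle-free graph with chromatic number $k$ has cycles of $\Omega(k^2\log k)$ consecutive lengths. As these lengths may be arbitrarily large, this says nothing about $s(G)$.

On the other hand, the harmonic sum bounds in~\cite{LM,LYZ} use only that a subgraph of average degree $\Omega(k)$ survives the removal of the edges of any bipartite graph. Under that hypothesis, forbidding triangles does not help. The blow-up of a $5$-cycle with parts of size $k$ satisfies it, is triangle-free, and has $s(G)\leq\frac12\log(5k)$.

For a family $\cF$ of graphs, let $n_\cF(x)$ be the least order of an $\cF$-free graph with chromatic number at least $x$. Let $s_\cF(k)$ be the infimum of $s(G)$ over $\cF$-free graphs with chromatic number $k$. Theorem~\ref{thm:inverse} determines the second function in terms of the first, up to a constant factor in $k$.

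\begin{cor}\label{cor:family}
For each finite family $\cF$ of graphs, none of which is a forest, there is some $c>0$ such that, for all $k\geq2$,
\[
\tfrac12\log n_\cF(ck)\leq s_\cF(k)\leq\tfrac12\log n_\cF(k).
\]
\end{cor}

The work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} gives $n_{\{K_3\}}(k)=\Theta(k^2\log k)$. For triangle-free graphs, then, the leading term in \eqref{eq:known} doubles, and we get the answer up to an additive constant.

\begin{cor}\label{cor:triangle}
Every triangle-free graph $G$ with chromatic number $k\geq3$ satisfies
\[
s(G)\geq\log k+\tfrac12\log\log k-O(1),
\]
and this is best possible up to the $O(1)$ term.
\end{cor}

As the dependence on $a$ in Theorem~\ref{thm:inverse} is polynomial, we can also forbid a number of odd cycles which grows as a small power of $k$.

\begin{cor}\label{cor:girth}
There is a constant $C$ such that, for each $r\in\N$, every graph $G$ with chromatic number $k\geq2$ and no odd cycle shorter than $2r+1$ satisfies
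\[
s(G)\geq\frac r2\log\frac{k}{Cr^6}.
\]
\end{cor}

\section{Structure and proof sketches}

We fix notation in Section~\ref{sec:not} and list the results we quote in Section~\ref{sec:tools}. In Section~\ref{sec:strong} we state the form of Theorem~\ref{thm:inverse} that we prove, and in Section~\ref{sec:sketch} we outline its proof.

\subsection{Notation}\label{sec:not}

Graphs are finite and simple, logarithms are natural, and all implicit constants are absolute. The order of $G$ is $|G|$. The length of a path or cycle $P$ is $\ell(P)$, and $P[x,y]$ is the subpath of a path $P$ between $x$ and $y$. An \emph{ear} of a graph $X$ is a path with distinct ends in $X$ and with no edge or internal vertex in $X$. We use the following standard facts.
\begin{itemize}
\item[\textbf{A1}] A $2$-connected graph stays $2$-connected when we add a path with distinct ends in it, or a cycle sharing an edge with it.
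\item[\textbf{A2}] In a $2$-connected graph, any two edges lie on a common cycle, and any two distinct vertices are joined by a path through any prescribed edge.
\item[\textbf{A3}] An odd cycle sharing at least two vertices with a connected bipartite graph $H$ contains an ear $Q$ of $H$ such that $H\cup Q$ is not bipartite.
\item[\textbf{A4}] Any finite family of real intervals has a pairwise disjoint subfamily whose total length is at least a third of the measure of the union of the family.
\end{itemize}

For edges $e,f$ of a graph $\Gamma$, let $\rho(e,f)$ be the length of a shortest cycle of $\Gamma$ containing both, or $\infty$ if there is none. By \textbf{A1} and \textbf{A2}, $\rho$ satisfies the triangle inequality. Finally, comparison with an integral gives, for $x,y\geq1$,
\begin{equation}\label{eq:sum}
\sum_{x\leq\ell<y,\ \ell\text{ odd}}\frac1\ell\geq\frac12\log\frac{y}{x+2}.
\end{equation}

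\subsection{Results on paths, cycles and connectivity}\label{sec:tools}

In a connected bipartite graph, call an integer \emph{admissible} for two vertices if it has the same parity as their distance. Our first tool combines Corollary~2.5 and Theorem~2.7 of Liu and Montgomery~\cite{LM}, applied with $\varepsilon_2=1/10$. Property (ii) is the diameter lemma of Koml\'os and Szemer\'edi~\cite{KS} (see~\cite[Lemma~2.3]{LM}) for the expander which these results provide.

\begin{theorem}[\cite{LM,KS}]\label{thm:LM}
There are $\varepsilon_1,d_0>0$ such that, for each even $d\geq d_0$, every graph with average degree at least $8d$ contains either $K_{d/2}$ with each edge subdivided once, or a connected bipartite graph $H$ with minimum degree at least $d$ which satisfies the following with $n=|H|$.
\begin{itemize}
\item[(i)] Any two distinct vertices are joined by a path of every admissible length in $[\log^7n,n/\log^{12}n]$.
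\item[(ii)] After the deletion of any one vertex, any two sets of at least $d/10$ remaining vertices are at distance at most $(2/\varepsilon_1)\log^3n$.
\end{itemize}
\end{theorem}

We use the following case of~\cite[Corollary~1.3]{LYZ}, from the recent preprint of Liu, Yu and Zeng, once only, in Lemma~\ref{lem:reduce}.

\begin{theorem}[\cite{LYZ}]\label{thm:LYZ}
There is a constant $\kappa$ such that every graph with chromatic number at least $\kappa$ has, for some $N\geq100$, a cycle of every odd length in $[\sqrt N,N)$.
\end{theorem}

The next result follows from Nguyen's improvement~\cite{Ng} of a theorem of Alon, Kleitman, Saks, Seymour and Thomassen~\cite{AKSST}.

\begin{theorem}[\cite{Ng}]\label{thm:conn}
For integers $m,t\geq2$, every graph with chromatic number at least $m+4t$ has a $t$-connected subgraph with chromatic number at least $m$.
\end{theorem}

Lastly, we need a lemma of Bondy and Simonovits~\cite{BS}, in the form given by Verstra\"ete~\cite{V}.

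\begin{lemma}[\cite{BS,V}]\label{lem:chord}
Let $F$ be a non-bipartite graph consisting of a cycle and a chord, and partition $V(F)$ into non-empty sets $A$ and $A'$. For each $1\leq p<|F|$, there is a path of length $p$ in $F$ with one end in $A$ and the other in $A'$.
\end{lemma}

\subsection{A stronger version of Theorem~\ref{thm:inverse}}\label{sec:strong}

\begin{theorem}\label{thm:main}
There is a constant $C_0\geq3$ with the following property. Let $a\geq1$, $b=a\log(3a)$ and $k\geq C_0a^5$. If $\chi(G)=k$ and $s(G)\leq a\log k$, then $G$ has a subgraph $H$ with $\chi(H)\geq k/(C_0b^3)$ such that $G$ contains a cycle of every length in $[C_0b,|H|]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
If $k<C_0a^5$, then a single vertex will do. Otherwise, take $H$ from Theorem~\ref{thm:main}. By \eqref{eq:sum}, $|H|\leq(C_0b+2)e^{2s(G)}$. Hence $V(H)$ can be split into $O(b)$ sets of size at most $e^{2s(G)}$. One of these induces a graph with chromatic number $\Omega(k/b^4)$, and $b^4=O(a^5)$.
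\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The upper bound holds as $s(G)\leq\frac12\log|G|$. By Erd\H{o}s's construction of graphs with large girth and chromatic number~\cite{E59}, there is some $a=a(\cF)\geq1$ with $n_\cF(k)\leq k^a$ for all $k\geq2$. Let $c=\min\{1,1/(Ca^5)\}$, and let $G$ be $\cF$-free with $\chi(G)=k$. If $s(G)>a\log k$, then certainly $e^{2s(G)}\geq n_\cF(ck)$. Otherwise, the same inequality follows from Theorem~\ref{thm:inverse}.
\end{proof}

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

Think of $a$ as fixed. The main task is to find a ball of radius $k^{O(1)}$ with chromatic number $\Omega(k)$. Given such a ball, we finish using breadth-first search and the removal of longest cycles, as set out in Section~\ref{sec:prelim}.

\subsubsection{Counting scales}

Following Liu and Montgomery~\cite{LM}, we pass to a union $\Gamma$ of bipartite \emph{pieces}, within which path lengths can be varied. We ask for only a constant amount of flexibility from each piece, and so lose only a constant factor in the chromatic number. Using Theorems~\ref{thm:LYZ} and~\ref{thm:conn}, we find a highly connected graph $B\subseteq\Gamma$ with $\chi(B)=\Omega(k)$, each of whose edges lies on an odd cycle of length $k^{O(1)}$.

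We then study the distance $\rho$ on the edges of $\Gamma$. We show that each large value $x$ of $\rho(e,f)$, with $e\in E(B)$, yields $\Omega(x)$ odd cycle lengths of order $x$. These values therefore occupy only $O(s(G))$ dyadic scales. If $B$ has very large diameter, they must miss a long interval $(r,hr]$.

\subsubsection{Using a gap}

Such a gap makes `$\rho\leq r$' an equivalence relation on $E(B)$. Its classes extend to \emph{cells}, whose incidence graph has girth at least $2h$. The connectivity of $B$ makes this graph branch frequently, so a random walk finds a chain of exponentially many cells in which only consecutive cells meet. Closing up parts of the chain gives odd cycles at too many scales, a contradiction.

Adjusting a shortest cycle through two edges, and grouping edges by short cycles, are ideas which also appear in~\cite{LYZ}.

\subsubsection{What the argument does not give}

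We have not optimised the exponent $5$. Theorem~\ref{thm:inverse} says nothing once $a\geq k^{1/5}$, so we do not determine the least order of magnitude of $s(G)$ when the odd girth is very large in terms of $k$. Also, the scales that we count need not be consecutive. Thus we do not show that every triangle-free graph with chromatic number $k$ has a single interval of odd cycle lengths whose endpoints have ratio $\Omega(k^2\log k)$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Flexible pieces}

\begin{defn}
For an integer $\lambda\geq200$, a \emph{piece of scale $\lambda$} is a connected bipartite graph $H$, with at least one edge, in which the following hold.
\begin{itemize}
\item[\textbf{B1}] Any two edges lie on a common cycle of length at most $\lambda/2$.
\item[\textbf{B2}] Any two distinct vertices are joined by a path of every admissible length in $[\lambda,\lambda^2]$.
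\end{itemize}
A \emph{$\sigma$-piece} is a piece of scale at most $\sigma$.
\end{defn}

Applying \textbf{A2} to the union of two short cycles through a given edge shows that a piece of scale $\lambda$ has a further property.
\begin{itemize}
\item[\textbf{B3}] Any two distinct vertices are joined by a path of length at most $\lambda$ through any prescribed edge.
\end{itemize}

\begin{lemma}\label{lem:piece}
There is an integer $d_1$ such that every graph with average degree at least $d_1$ contains a piece.
\end{lemma}

\begin{proof}
Suppose that $|H|\geq3$ and that $H-w$ has diameter at most $m$ for every vertex $w$. Then any two adjacent edges of $H$ lie on a cycle of length at most $m+2$. Any two edges lie on a path of length at most $m+2$, so, by the triangle inequality for $\rho$, they lie on a cycle of length at most $(m+2)^2$.

Now apply Theorem~\ref{thm:LM} with $d$ a large constant. A subdivided $K_{d/2}$ has the property above with $m=6$, and clearly satisfies \textbf{B2} with $\lambda=200$, so it is a piece. In the other case, applying (ii) to neighbourhoods shows that we may take $m=(2/\varepsilon_1)\log^3n+2$. As $n>d$ is large, $\lambda=\lceil\log^7n\rceil$ satisfies $(m+2)^2\leq\lambda/2$ and $\lambda^2\leq n/\log^{12}n$. Thus $H$ is a piece.
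\end{proof}

\subsection{Subgraphs of small radius}

The following ball-growing argument is well known (see, for example,~\cite{KST,LS}).

\begin{lemma}\label{lem:balls}
Let $r\in\N$, and let $F$ be an $n$-vertex graph in which every induced subgraph of radius less than $r$ has chromatic number at most $q$. Then
\begin{itemize}
\item[(i)] $\chi(F)\leq qrn^{1/r}$, and
\item[(ii)] if $t>1$ and $r\geq t\log n$, then $\chi(F)\leq q(1+\log n/\log t)$.
\end{itemize}
\end{lemma}

\begin{proof}
We colour in rounds, using $q$ new colours in each. Suppose that $m$ vertices are uncoloured, and consider the balls $B^0,B^1,\ldots$ around some vertex in the graph they induce. There is some $i<r$ with $|B^{i+1}|\leq m^{1/r}|B^i|$. Colour $B^i$, discard $B^{i+1}$ for this round, and repeat in what is left. There are no edges between the balls coloured in this round, and at most $m(1-m^{-1/r})$ vertices remain uncoloured.

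As $(1-x)^{1/r}\leq1-x/r$, each round reduces $m^{1/r}$ by at least $1/r$, which gives (i). For (ii), note that $1-m^{-1/r}\leq(\log n)/r\leq1/t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
We may assume that $s(G)\leq r\log k$, and take $H$ from Theorem~\ref{thm:inverse} with $a=r$. Every subgraph of $H$ with radius less than $r$ is bipartite, so Lemma~\ref{lem:balls}(i) gives $k/(Cr^5)\leq2re^{2s(G)/r}$. Now rearrange.
\end{proof}

\subsection{Cycle lengths from a ball with large chromatic number}

We first find a cycle whose vertices span a graph with large chromatic number. The proof adapts an argument of Mohar, Reed and Wood~\cite{MRW} for $3$-connected graphs.

\begin{lemma}\label{lem:longest}
Let $t\geq4$ be an integer and $J,q\geq1$. Suppose that every cycle $Z$ in a graph $F$ has $\ell(Z)\leq t^{J/2}$ and $\chi(F[V(Z)])\leq q$. Then $\chi(F)\leq J(q+9t)$.
\end{lemma}

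\begin{proof}
While the chromatic number is at least $4t+2$, use Theorem~\ref{thm:conn} to pass to a $t$-connected subgraph, losing at most $4t$ colours, and then delete the vertices of a longest cycle in it. Let the deleted cycles be $Z_1,\ldots,Z_p$. Each has length greater than $t$, and $\chi(F)\leq p(q+4t)+4t+1$.

For $i<p$, the graph in which $Z_i$ was chosen contains $t$ disjoint paths from $Z_i$ to $Z_{i+1}$. Two of them end at distance at most $\ell(Z_i)/t$ along $Z_i$. Replace this arc of $Z_i$ by the two paths and the longer arc of $Z_{i+1}$. As $Z_i$ was longest, we get $\ell(Z_{i+1})\leq2\ell(Z_i)/t\leq\ell(Z_i)/\sqrt t$. Hence $p\leq J$, and the lemma follows.
\end{proof}

We combine this with breadth-first search, used as in~\cite{V,SV08,KSV}.

\begin{lemma}\label{lem:finish}
Let $t\geq4$ be an integer, and let $R,J\geq1$ satisfy $t^{J/2}\geq10Re^{4s(G)}$. Suppose that $X\subseteq V(G)$ lies in a ball of radius $R$ in $G$, and that $\chi(G[X])\geq40Jt$. Then there is a set $Y\subseteq X$ with $|Y|\leq t^{J/2}$ and $\chi(G[Y])\geq\chi(G[X])/(4J)$ such that $G$ has a cycle of every length in $[2R+1,|Y|]$.
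\end{lemma}

\begin{proof}
Take a breadth-first search tree from the centre of the ball. The part of $X$ in some level has chromatic number at least $\chi(G[X])/2$. Let $F$ be a block of the graph induced by this part, with the same chromatic number.

Given $Y\subseteq V(F)$ with $|Y|\geq2$, consider its lowest common ancestor in the tree, and separate the vertices of $Y$ below one suitable child from the rest. This gives the following.
\begin{itemize}
\item[\textbf{C}] There is a partition of $Y$ into non-empty sets $A,A'$, and an integer $1\leq j\leq R$, such that each vertex of $A$ is joined to each vertex of $A'$ by a path of length $2j$ with no internal vertex in $F$.
\end{itemize}

Let $Z$ be a longest cycle of $F$. Then $F$ has an odd cycle of length $m\geq\ell(Z)/2$. Indeed, suppose that $Z$ is even, and take any odd cycle $S\subseteq F$. If $S$ and $Z$ share two vertices, then \textbf{A3} gives an ear $Q$ of $Z$ with $Z\cup Q$ not bipartite. Otherwise, we get such an ear from an arc of $S$ and two disjoint paths between $Z$ and $S$, one of which is their common vertex if they have one. Add to $Q$ the longer arc of $Z$.

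Apply \textbf{C} to the vertex set of this odd cycle. The partition cannot be invariant under rotation by both $p$ and $p+2$ steps, for any $p$, as $m$ is odd. So, for each $0\leq i<\lfloor m/4\rfloor$, one of $2j+4i+1$ and $2j+4i+3$ is a cycle length of $G$. Therefore
\[
s(G)\geq\sum_{0\leq i<\lfloor m/4\rfloor}\frac1{2R+4i+3}\geq\frac14\log\frac{m}{2R+3},
\]
and $\ell(Z)\leq2m\leq10Re^{4s(G)}\leq t^{J/2}$.

By Lemma~\ref{lem:longest}, $F$ has a cycle whose vertex set $Y$ satisfies
\[
\chi(G[Y])\geq\frac{\chi(G[X])}{2J}-9t\geq\frac{\chi(G[X])}{4J}\geq4.
\]
This cycle has a chord with which it forms a non-bipartite graph. Lemma~\ref{lem:chord} and \textbf{C} now give, for some $1\leq j\leq R$, cycles of length $2j+p$ for all $1\leq p<|Y|$.
\end{proof}

\section{Highly connected subgraphs lie in small balls}\label{sec:diam}

Throughout this section, $t$ is an integer exceeding a large absolute constant, $\sigma\geq t$, and the graphs $B\subseteq\Gamma$ satisfy the following.
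\begin{itemize}
\item[\textbf{D1}] $\Gamma$ is a union of $\sigma$-pieces, and $s(\Gamma)\leq\log\sigma$.
\item[\textbf{D2}] $B$ is $t$-connected, and each of its edges lies on an odd cycle of $\Gamma$ with length at most $\sigma$.
\end{itemize}
We measure $\rho$ in $\Gamma$, and let $R=\max\{\rho(e,f):e,f\in E(B)\}$. Our aim is the following bound.

\begin{lemma}\label{lem:diam}
With $\alpha=\log\sigma/\log t$, we have $R\leq\sigma^{O(\log(2\alpha))}$.
\end{lemma}

Call $x>0$ \emph{rich} if the reciprocals of the odd cycle lengths of $\Gamma$ in $[x/4,5x]$ sum to at least $1/1080$. By \textbf{D1},
\begin{equation}\label{eq:few}
\text{if $x_1,\ldots,x_m$ are rich and $x_{i+1}>20x_i$ for each $i<m$, then $m\leq1080\log\sigma$.}
\end{equation}
We find rich numbers in Sections~\ref{sec:through} and~\ref{sec:values}. In Section~\ref{sec:gap} we build a long chain from a gap in the values of $\rho$, and in Section~\ref{sec:chain} we show that long chains contradict \eqref{eq:few}.

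\subsection{Shortest paths through an edge}\label{sec:through}

\begin{lemma}\label{lem:rich}
Let $S\subseteq\Gamma$ be an odd cycle of length at most $\sigma$, and let $U\subseteq\Gamma$ share exactly two vertices $u,v$ with $S$. Suppose that the shortest $u,v$-path in $U$ through some given edge has length $x\geq4\sigma$. Suppose also that all but at most $x/4$ edges of $U$ lie in $\sigma$-pieces contained in $U$. Then $\Gamma$ has at least $x/216$ odd cycle lengths in $[x/2,5x]$. In particular, $x$ is rich.
\end{lemma}

\begin{proof}
Define the \emph{level} of an edge of $U$ to be the length of a shortest $u,v$-path in $U$ through it. Let $x_1<\cdots<x_m=x$ be the levels up to $x$ which occur, and let $x_0=0$.

\begin{claim}\label{cl:level}
For each $1\leq i\leq m$, some $u,v$-path in $U$ of length $x_i$ has at least $x_i-x_{i-1}$ edges of level $x_i$.
\end{claim}

\begin{poc}
For $i=1$, take a shortest $u,v$-path. For $i>1$, let $W$ be the union of all $u,v$-paths in $U$ of length at most $x_{i-1}$. Take a $u,v$-path of length $x_i$ through an edge of level $x_i$. It contains an ear $T$ of $W$, with ends $p,q$ say, and every edge of $T$ has level $x_i$.

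We show that $W$ contains two disjoint paths from $\{p,q\}$ to $\{u,v\}$ with total length at most $x_{i-1}$. Take $u,v$-paths $P\ni p$ and $Q\ni q$ in $W$, each of length at most $x_{i-1}$. If either contains both $p$ and $q$, then use its two end segments. Otherwise, send half a unit of flow from $p$ to each of $u$ and $v$ along $P$, and do the same from $q$ along $Q$. Each vertex carries at most one unit and, with unit cost on the edges, the total cost is at most $x_{i-1}$. The integrality of minimum cost flows gives the two paths.

Adding $T$ gives a $u,v$-path through an edge of level $x_i$, so $x_i\leq x_{i-1}+\ell(T)$.
\end{poc}

Let $\beta_i$ be the number of edges of level $x_i$ which lie in no $\sigma$-piece of $U$, and let $y_i=x_i-x_{i-1}-\beta_i$.

\begin{claim}\label{cl:flex}
If $y_i>0$, then there is some $\Lambda_i$ with $y_i/6\leq\Lambda_i\leq x$ such that at least $\Lambda_i$ integers in $[x_i,x_i+3\Lambda_i]$ are lengths of $u,v$-paths in $U$.
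\end{claim}

\begin{poc}
Take the path $D$ from Claim~\ref{cl:level}, and identify its edges, in order, with $1,\ldots,x_i$. Choose a set $E$ of $y_i$ edges of $D$ with level $x_i$, such that each $g\in E$ lies in a piece $H_g\subseteq U$ of scale $\lambda_g\leq\sigma$.

Let $I_g$ be the shortest subpath of $D$ containing $V(H_g)\cap V(D)$. By \textbf{B3}, we can replace $I_g$ by a path through $g$ of length at most $\lambda_g$. As $g$ has level $\ell(D)$, it follows that $\ell(I_g)\leq\lambda_g$.

Suppose that $H_g$ and $H_h$ share a vertex, and let $I$ be the shortest subpath of $D$ containing $I_g\cup I_h$. Then $H_g\cup H_h$ contains a path between the ends of $I$, through $g$ or $h$, of length at most $\lambda_g+\lambda_h$. This is \textbf{B3} if one of the pieces contains both ends. Otherwise, follow a shortest path in $H_h$ from the end outside $H_g$ to $V(H_g)$, and then apply \textbf{B3} in $H_g$. As before, we deduce that $\ell(I)\leq\lambda_g+\lambda_h$, so that $|g-h|\leq\lambda_g+\lambda_h$.

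The intervals $[g-\lambda_g,g+\lambda_g]$, $g\in E$, cover a set of measure at least $y_i$. By \textbf{A4}, there is a set $E'\subseteq E$ whose intervals are pairwise disjoint and for which $\Lambda_i:=\sum_{g\in E'}\lambda_g\geq y_i/6$. Disjointness gives $2\Lambda_i\leq x_i+2\sigma$, so $\Lambda_i\leq x$. By the previous two paragraphs, the pieces $H_g$, $g\in E'$, are vertex disjoint, as are the paths $I_g$, $g\in E'$.

We may therefore replace these paths $I_g$ independently using \textbf{B2}. Choosing paths of length $\lambda_g$ or $\lambda_g+1$ gives a $u,v$-path with length in $[x_i,x_i+\Lambda_i]$. Each replacement can then be lengthened by any even number up to $2\lambda_g$, which gives $\Lambda_i$ further lengths, all at most $x_i+3\Lambda_i$.
\end{poc}

Consider the indices $i$ with $x_i>x/2$ and $y_i>0$. Their intervals $[x_i-y_i,x_i]$ have disjoint interiors and total length at least $x/2-x/4$, and each is contained in $[x_i-6\Lambda_i,x_i+3\Lambda_i]$. By \textbf{A4}, we can select pairwise disjoint intervals of the latter form with $9\sum\Lambda_i\geq x/12$. Thus $U$ has $u,v$-paths of at least $x/108$ different lengths in $[x/2,4x]$.

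Each such path forms an odd cycle with one of the two $u,v$-arcs of $S$. Each cycle length arises from at most two path lengths, so the lemma follows.
\end{proof}

\subsection{Large distances are rich}\label{sec:values}

\begin{lemma}\label{lem:values}
If $e\in E(B)$, $f\in E(\Gamma)$ and $100\sigma\leq\rho(e,f)<\infty$, then $\rho(e,f)$ is rich.
\end{lemma}

\begin{proof}
Let $x=\rho(e,f)$, and let $S$ be an odd cycle through $e$ of length at most $\sigma$. Let $D$ be a shortest ear of $S$ containing $f$, with ends $u,v$. Any cycle through $e$ and $f$ contains such an ear, and $S\cup D$ is $2$-connected, so $x-\sigma\leq\ell(D)\leq x$. For each edge $g$ of $D$, choose a $\sigma$-piece $H_g\subseteq\Gamma$ containing it. Call $g$ \emph{bad} if $H_g$ meets $V(S)\setminus\{u,v\}$.

\begin{claim}
Every bad edge is among the first or last $4\sigma$ edges of $D$.
\end{claim}

\begin{poc}
Let $g$ be bad, and let $Q$ be a shortest path in $H_g$ from $V(S)\setminus\{u,v\}$ to $V(D)$, running from $w$ to $z$ say. By symmetry, assume that $f$ lies on $D[z,v]$. Then $Q\cup D[z,v]$ is an ear of $S$ containing $f$, so $\ell(D[u,z])\leq\ell(Q)\leq\sigma$.

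By \textbf{B3}, $H_g$ has a $w,z$-path $Q'$ through $g$ of length at most $\sigma$. By \textbf{A1}, the graph $X=S\cup D[u,z]\cup Q\cup Q'$ is $2$-connected. It has at most $4\sigma$ edges and contains $e$, so it does not contain $f$. Let $D'\subseteq D$ be the ear of $X$ containing $f$. Then $X\cup D'$ is $2$-connected, so $\ell(D)\leq x\leq4\sigma+\ell(D')$. As $g$ lies in $X$, it is not on $D'$, and the claim follows.
\end{poc}

Let $U$ be the union of $D$ and the pieces $H_g$ for which $g$ is not bad. Then $V(U)\cap V(S)=\{u,v\}$, and $D$ is a shortest $u,v$-path through $f$ in $U$. At most $8\sigma\leq\ell(D)/4$ edges of $U$ lie in no $\sigma$-piece of $U$. By Lemma~\ref{lem:rich}, the reciprocals of the odd cycle lengths in $[\ell(D)/2,5\ell(D)]\subseteq[x/4,5x]$ sum to at least $1/1080$.
\end{proof}

\subsection{From a gap to a long chain}\label{sec:gap}

\begin{defn}
A \emph{chain of length $n$} is a sequence $K_1,\ldots,K_n$ of subgraphs of $\Gamma$ such that the following hold.
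\begin{itemize}
\item[\textbf{E1}] Each $K_i$ is a union of $\sigma$-pieces and has diameter at most $R$.
\item[\textbf{E2}] $\rho(e,f)\leq2R$ for all $e\in E(B)$, all $i$ and all $f\in E(K_i)$.
\item[\textbf{E3}] Consecutive graphs share exactly one vertex, and all other pairs are vertex disjoint.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:gap}
Let $\sigma\leq r<R$, and let $h\geq100$ be an integer. Suppose that there are no $e\in E(B)$ and $f\in E(\Gamma)$ with $r<\rho(e,f)\leq hr$. Then there is a chain of length $\lfloor t^{h/25}\rfloor$.
\end{lemma}

\begin{proof}
For $e\in E(B)$, let the \emph{cell} $K(e)$ be the union of the cycles of $\Gamma$ through $e$ with length at most $r$. It contains $e$ and has diameter at most $r$. By hypothesis, it contains every edge $f$ with $\rho(e,f)\leq hr$. Together with the triangle inequality, this shows that two cells are either equal or edge disjoint and, by \textbf{B1}, that a cell contains every $\sigma$-piece with which it shares an edge. Thus cells satisfy \textbf{E1} and \textbf{E2}. As $R>r$, there are at least two cells.

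Let $I$ be the bipartite incidence graph between the cells and the vertices of $\Gamma$.

\begin{claim}\label{cl:girth}
$I$ has girth at least $2h$.
\end{claim}

\begin{poc}
Suppose that $K_1v_1K_2v_2\cdots K_jv_jK_1$ is a cycle of $I$ with $j<h$, where $K_1=K(e)$. The graph $K_2\cup\cdots\cup K_j$ contains a $v_1,v_j$-path $Q$ of length at most $(j-1)r$. Add to $Q$ two cycles through $e$ of length at most $r$, containing $v_1$ and $v_j$ respectively. The result is $2$-connected and has at most $hr$ edges. Hence $Q\subseteq K_1$, contradicting that distinct cells are edge disjoint.
\end{poc}

Call a vertex of $B$ a \emph{junction} if it lies in at least two cells, and let $I'$ be the subgraph of $I$ induced by the cells and junctions. Call a node of $I'$ \emph{big} if its degree in $I'$ is at least $\sqrt t$, and \emph{small} otherwise.

\begin{claim}\label{cl:branch}
$I'$ has minimum degree at least $2$, and every small junction has a big neighbour.
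\end{claim}

\begin{poc}
We show that each cell $K$ contains at least $\min\{t,|V(K)\cap V(B)|\}\geq2$ junctions. If not, then the set $T$ of junctions in $K$ has size less than $t$, and $K$ contains a vertex of $B-T$. All edges of $B$ at any such vertex lie in $K$. As $B-T$ is connected, $V(B)\subseteq V(K)$. Any other cell then shares two vertices with $K$, contradicting Claim~\ref{cl:girth}.

A small junction has at least $t$ neighbours in $B$ and lies in fewer than $\sqrt t$ cells. One of these cells contains more than $\sqrt t$ vertices of $B$, and so is big.
\end{poc}

Let $n=\lfloor t^{h/25}\rfloor$. Starting at any cell, take a random walk $w_0,w_1,\ldots,w_{2n}$ in $I'$ as follows. On reaching a small junction from a small cell, move to a big neighbour. In every other case, move to a uniformly random neighbour other than the previous node. The walk never backtracks, and among any four consecutive nodes at least one is big.

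Fix $i,j$ with $j>i+2$. We bound the probability that $w_i$ and $w_j$ are within distance $2$ in $I$. If $j-i\leq h$, this is impossible by Claim~\ref{cl:girth}. Otherwise, let $m=h-3$ and condition on $w_0,\ldots,w_{j-m}$, which determines $w_i$. The ball of radius $m+2$ in $I$ around $w_{j-m}$ induces a tree, which we root at $w_{j-m}$. If $w_j$ is within distance $2$ of $w_i$, then $w_i$ lies in this tree and $w_{j-2}$ is its ancestor at depth $m-2$. This prescribes the next $m-2$ steps, of which at least $\lfloor(h-5)/4\rfloor\geq h/5$ leave a big node. The probability is therefore at most $(\sqrt t-1)^{-h/5}\leq t^{-0.09h}$.

There are at most $3n^2\leq3t^{0.08h}$ pairs $i,j$, so for some walk none of these events occurs. The cells $w_2,w_4,\ldots,w_{2n}$ of this walk satisfy \textbf{E3}, where Claim~\ref{cl:girth} shows that consecutive cells share only one vertex.
\end{proof}

\subsection{There are no long chains}\label{sec:chain}

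\begin{lemma}\label{lem:chain}
If $R\geq\sigma$, then there is no chain of length $n=\lceil R^{10000}\rceil$.
\end{lemma}

\begin{proof}
Suppose that $K_1,\ldots,K_n$ is a chain. For $1<i<n$, let $P_i$ be a shortest path in $K_i$ between the vertices it shares with $K_{i-1}$ and $K_{i+1}$. By \textbf{E1} and \textbf{E3}, these paths form a path $P$ with $n-2\leq\ell(P)\leq nR$, and $V(P)\cap V(K_i)=V(P_i)$. We will not use $K_1$ or $K_n$ again.

Fix $e\in E(B)$ and an odd cycle $S$ through $e$ of length at most $\sigma$. Let $\Gamma'$ be the graph induced in $\Gamma$ by the ball of radius $R$ around an end of $e$. It has diameter at most $2R$ and contains every cycle through $e$ of length at most $2R$. In particular, it contains $S$ and, by \textbf{E2}, the chain.

\begin{claim}\label{cl:ears}
For each $x$ with $R^5\leq x\leq n/(6R)$, there is an ear $D$ of $S$ with $x\leq\ell(D)<4x$ which has at most $50R^3$ edges outside $P$.
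\end{claim}

\begin{poc}
By \textbf{E2}, the first and last edges of $P$ each lie on a cycle through $e$ of length at most $2R$. Let $X$ be the union of these two cycles and $S$, so that $X$ is $2$-connected with at most $5R$ edges. Then $P$ contains an ear $P'$ of $X$ with length at least $n/(6R)$. By \textbf{A2}, $X\cup P'$ contains an ear $D_0$ of $S$ with $P'\subseteq D_0$. This ear lies in $\Gamma'$, has at most $5R$ edges outside $P$, and has length at most $nR+5R\leq \exp(R)$.

We now shorten it gradually. Let $D\subseteq\Gamma'$ be any ear of $S$, with ends $u,v$ and length $y\geq R^5$. Define the \emph{position} of a vertex of $D$ to be its distance from $u$ along $D$, and give the remaining vertices of $S$ position $0$. Take a path $Q\subseteq\Gamma'$ of length at most $2R$ from $u$ to the vertex with position $\lfloor y/2\rfloor$.

Follow the visits of $Q$ to $V(S\cup D)$, starting from the last visit with position outside $[y/4,3y/4]$. In at most $2R$ steps the position changes by at least $y/5$. Hence $Q$ has a subpath $Q'$, with no internal vertex in $S\cup D$, whose ends $z,z'$ have positions $p,p'$ such that $p'-p\geq y/(10R)$ and at least one of $p,p'$ lies in $[y/4,3y/4]$. Then $D[u,z]\cup Q'\cup D[z',v]$ is an ear of $S$, where we omit $D[u,z]$ if $z\notin V(D)$. Its length satisfies
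\[
\frac y4\leq p+\ell(Q')+y-p'\leq y-\frac y{10R}+2R\leq\Big(1-\frac1{20R}\Big)y.
\]

Starting from $D_0$, at most $20R^2$ such steps bring the length below $x$, and each introduces at most $2R$ new edges. The last ear with length at least $x$ is as required.
\end{poc}

Take an ear $D$ from Claim~\ref{cl:ears}, with ends $u,v$. We show that $\ell(D)$ is rich. Call $K_i$ \emph{clean} if it contains no vertex of $S$ and no end of an edge in $E(D)\setminus E(P)$. By \textbf{E3}, at most $2(\sigma+100R^3)\leq202R^3$ of the graphs $K_i$ are not clean.

If a vertex of $D$ lies in a clean graph $K_i$, then it is incident with two edges of $D$, and both belong to $P$. It follows that $P_i\subseteq D$ and $V(D)\cap V(K_i)=V(P_i)$. Let $U$ be the union of $D$ and the clean graphs which meet it. These graphs meet one another, and the rest of $D$, only at the ends of their paths $P_i$. As each $P_i$ is a shortest path in $K_i$, $D$ is a shortest $u,v$-path in $U$. Furthermore, $V(U)\cap V(S)=\{u,v\}$, and at most $50R^3+202R^4\leq\ell(D)/4$ edges of $U$ lie in no $\sigma$-piece of $U$. By Lemma~\ref{lem:rich}, $\ell(D)$ is rich.

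Finally, apply this with $x=100^iR^5$ for each integer $0\leq i\leq1080\log R$, noting that $x\leq R^{5000}\leq n/(6R)$. We get more than $1080\log\sigma$ rich numbers, each more than $25$ times the previous one. This contradicts \eqref{eq:few}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diam}}

We may assume that $R\geq\sigma^2$. Let $h=\lceil10^6\log R/\log t\rceil$, so that $t^{h/25}\geq R^{40000}$. By Lemmas~\ref{lem:gap} and~\ref{lem:chain}, whenever $100\sigma\leq r<R$, the interval $(r,hr]$ contains $\rho(e,f)$ for some $e\in E(B)$ and $f\in E(\Gamma)$. By Lemma~\ref{lem:values}, this number is rich. Taking $r=100\sigma(20h)^i$ for $i=0,1,\ldots$, and using \eqref{eq:few}, we get
\[
\log R\leq\log(100\sigma)+1080\log\sigma\cdot\log(20h).
\]
With $y=\log R/\log\sigma$, this gives $y\leq2+1080\log(4\cdot10^7y\alpha)$. Therefore $y=O(\log(2\alpha))$.\qed

\section{Proof of Theorem~\ref{thm:main}}

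It remains to find the graphs $B$ and $\Gamma$, and then to apply the results of Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:reduce}
Let $G$ be a graph with $\chi(G)>d_1\kappa$, and let $\sigma\geq10e^{2s(G)}$. Let $\Gamma$ be the union of all the $\sigma$-pieces in $G$. Then $\Gamma$ has a subgraph $G'$ with $\chi(G')\geq\chi(G)/(d_1\kappa)$ in which every edge lies on an odd cycle of length at most $\sigma$.
\end{lemma}

\begin{proof}
Recall that the chromatic number of a union of two graphs is at most the product of their chromatic numbers. Let $G_1$ be the union of all the pieces in $G$, of any scale. By Lemma~\ref{lem:piece}, the other edges of $G$ form a graph with no subgraph of average degree at least $d_1$, which is therefore $d_1$-colourable. Hence $\chi(G_1)\geq\chi(G)/d_1$.

Let $G'$ be the union of the odd cycles of length at most $\sigma$ in $G_1$. Suppose that the other edges of $G_1$ form a graph with chromatic number at least $\kappa$, and apply Theorem~\ref{thm:LYZ} to it. By \eqref{eq:sum}, $e^{2s(G)}\geq N/(\sqrt N+2)\geq\sqrt N-2$. This graph then has an odd cycle of length at most $\sqrt N+2\leq\sigma$, a contradiction. Thus $\chi(G')\geq\chi(G)/(d_1\kappa)$.

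Each edge of $G'$ lies in some piece $H$, of scale $\lambda$ say. By \textbf{A3}, $H$ has an ear $Q$ of length at most $\sigma$ with $H\cup Q$ not bipartite. If $\lambda>\sigma$, then \textbf{B2} gives a cycle of every odd length in $[2\lambda,\lambda^2]$. By \eqref{eq:sum}, $e^{2s(G)}\geq\lambda/3>\sigma/3$, a contradiction. Hence $\lambda\leq\sigma$, and $G'\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implicit constants below do not depend on $C_0$. Taking $C_0$ large ensures that $k$ is large and $a\leq k^{1/5}$, so that $a\leq b\leq k^{1/5}\log k$. Let
\[
t=\lceil k^{1/100}\rceil\qquad\text{and}\qquad\sigma=k^{3a}.
\]
Take $\Gamma$ and $G'$ from Lemma~\ref{lem:reduce}. By Theorem~\ref{thm:conn}, $G'$ has a $t$-connected subgraph $B$ with $\chi(B)=\Omega(k)$. Then \textbf{D1} and \textbf{D2} hold, and $\log\sigma/\log t\leq300a$. By Lemma~\ref{lem:diam}, $V(B)$ lies in a ball of radius $k^{O(b)}$ in $G$.

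We apply Lemma~\ref{lem:finish} three times. Each time, $J=O(b)$ and the set concerned spans a graph with chromatic number at least $k^{1/2}\geq40Jt$.

First, apply it to $V(B)$ with $J=O(b)$. This gives a set $Y_1$, of size $n$ say, with
\[
\log n=O(b\log t)\qquad\text{and}\qquad\chi(G[Y_1])=\Omega(k/b).
\]

Next, we find the long cycles. Apply Lemma~\ref{lem:balls}(ii) to $G[Y_1]$ with $r=\lceil t\log n\rceil\leq k^{1/4}$, to get an induced subgraph with radius at most $k^{1/4}$ and chromatic number $\Omega(k/b^2)$. As $s(G)\leq a\log k$, Lemma~\ref{lem:finish} applies to its vertex set with $J=O(a)$. We get a set $Y_2$ with $\chi(G[Y_2])=\Omega(k/b^3)$ such that $G$ has a cycle of every length in $[3k^{1/4},|Y_2|]$.

Finally, we find the short cycles. Apply Lemma~\ref{lem:balls}(i) to $G[Y_1]$ with $r=\lceil\log n/\log t\rceil=O(b)$, to get an induced subgraph with radius $O(b)$ and chromatic number $\Omega(k/(b^2t))$. Lemma~\ref{lem:finish}, again with $J=O(a)$, gives a set $Y_3$ with
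\[
|Y_3|\geq\chi(G[Y_3])=\Omega\big(k/(b^3t)\big),
\]
so that $|Y_3|\geq k^{1/3}$. It also gives cycles of every length from $O(b)$ up to $|Y_3|$.

The two ranges of lengths overlap. Thus, if $C_0$ is large enough, $H=G[Y_2]$ has $\chi(H)\geq k/(C_0b^3)$, and $G$ has a cycle of every length in $[C_0b,|H|]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{AKSST} N.~Alon, D.~Kleitman, M.~Saks, P.~Seymour and C.~Thomassen. Subgraphs of large connectivity and chromatic number in graphs of large chromatic number. \emph{J. Graph Theory}, 11:367--371, 1987.

\bibitem{BS} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B}, 16:97--105, 1974.

\bibitem{E59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

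\bibitem{E81} P.~Erd\H{o}s. Problems and results in graph theory. In \emph{The theory and applications of graphs (Kalamazoo, MI, 1980)}, pages 331--341, 1981.

\bibitem{GKS} A.~Gy\'arf\'as, J.~Koml\'os and E.~Szemer\'edi. On the distribution of cycle lengths in graphs. \emph{J. Graph Theory}, 8:441--462, 1984.

\bibitem{KST} H.~A. Kierstead, E.~Szemer\'edi and W.~T. Trotter. On coloring graphs with locally small chromatic number. \emph{Combinatorica}, 4:183--185, 1984.

\bibitem{Kim} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.}, 5:79--90, 1996.

\bibitem{KSV} A.~Kostochka, B.~Sudakov and J.~Verstra\"ete. Cycles in triangle-free graphs of large chromatic number. \emph{Combinatorica}, 37:481--494, 2017.

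\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13:441--454, 1993.

\bibitem{LM} H.~Liu and R.~Montgomery. A solution to Erd\H{o}s and Hajnal's odd cycle problem. \emph{J. Amer. Math. Soc.}, 36:1191--1234, 2023.

\bibitem{LYZ} Z.~Liu, C.~Yu and Q.~Zeng. Forbidden cycle lengths in graphs: average degree, chromatic number and Tur\'an numbers. arXiv:2612.43706, 2026.

\bibitem{MMPS} A.~Milojevi\'c, R.~Montgomery, A.~Pokrovskiy and B.~Sudakov. Minimising the harmonic sum of cycle lengths. arXiv:2609.26401, 2026.

\bibitem{MRW} B.~Mohar, B.~Reed and D.~R. Wood. Colourings with bounded monochromatic components in graphs of given circumference. \emph{Australas. J. Combin.}, 69:236--242, 2017.

\bibitem{Ng} T.~H. Nguyen. Highly connected subgraphs with large chromatic number. \emph{SIAM J. Discrete Math.}, 38:243--260, 2024.

\bibitem{SV08} B.~Sudakov and J.~Verstra\"ete. Cycle lengths in sparse graphs. \emph{Combinatorica}, 28:357--372, 2008.

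\bibitem{SV11} B.~Sudakov and J.~Verstra\"ete. Cycles in graphs with large independence ratio. \emph{J. Comb.}, 2:83--102, 2011.

\bibitem{V} J.~Verstra\"ete. On arithmetic progressions of cycle lengths in graphs. \emph{Combin. Probab. Comput.}, 9:369--373, 2000.

\end{thebibliography}
\end{document}
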